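\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.8]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\iu}{\mathtt{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newcommand{\step}[1]{\emph{\underline{#1}}\,:}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{result*}{Main result}

\begin{document}

\title{Delayed feedback and the instability of phase interfaces\\
in a mean-field model with inhomogeneities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem by Herrmann and Niethammer on traveling waves in a constrained system of bistable particles. One scalar linear ODE supplies both the wave and its eigenfunctions, and it turns the eigenvalue problem into the characteristic equation of a delayed negative feedback whose gain is exactly $2/\delta$. Here $\delta$ is the strength of the inhomogeneities. Instability for $\delta<2$ and small relaxation times follows from one integration by parts and Rouch\'e's theorem, with an explicit threshold. The triangle inequality shows in addition that all waves are spectrally stable for $\delta\geq2$.
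\end{abstract}

\noindent
\begin{minipage}[t]{0.15\textwidth}Keywords:\end{minipage}%
\begin{minipage}[t]{0.8\textwidth}
\emph{hysteretic phase interfaces}, \emph{spectral stability of traveling waves},\\
\emph{distributed delay}
\end{minipage}

\medskip\noindent
\begin{minipage}[t]{0.15\textwidth}MSC (2020):\end{minipage}%
\begin{minipage}[t]{0.8\textwidth}34C55, 34K20, 35C07, 74N30\end{minipage}

{\scriptsize\tableofcontents}

% ---------------------------------------------------------------------
\section{Introduction}
% ---------------------------------------------------------------------

When many bistable units are loaded slowly, they tend to switch one after another, and a phase interface separates the units that have switched from those that have not. Such interfaces often obey a hysteretic law of motion. For regularized forward-backward diffusion, this law has been derived from a lattice model in \cite{HH18}, and the inner structure of a moving interface has been described by traveling waves in \cite{GHJ23}.

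This paper concerns a model in which the units interact only through a constraint on their mean value. Herrmann and Niethammer \cite{HN23} found that its interfaces either move steadily or oscillate strongly, and they traced the oscillations back to an instability of traveling waves. We reprove their theorem by a simpler argument, which also explains the critical parameter value.

\subsection{The particle model}

The state $x(t,p)\in\R$ of the particle with label $p\in[0,1]$ evolves according to
\begin{align}
\label{Model}
\tau\,\partial_t x(t,p)=\sigma(t)+\delta\,\big(p-\tfrac12\big)-H'\big(x(t,p)\big)\,,
\qquad\quad
\int_0^1x(t,p)\dd p=\ell(t)\,.
\end{align}
Here $\tau>0$ is the relaxation time, $\delta>0$ measures the inhomogeneities, and the mean-field $\sigma=\tau\dot\ell+\int_0^1H'(x)\dd p$ is the multiplier for the dynamical constraint $\ell$. The constitutive law is trilinear,
\begin{align}
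\label{Trilinear}
H'(x)=\begin{cases}
x+1&\text{for }x\leq-\kappa\,,\\
-a\,x&\text{for }|x|\leq\kappa\,,\\
x-1&\text{for }x\geq\kappa\,,
\end{cases}
\qquad\quad 0<\kappa<1\,,\qquad a=\frac{1-\kappa}{\kappa}\,,
\end{align}
and $(-\kappa,\kappa)$ is called the spinodal region.

The model goes back to Mielke and Truskinovsky \cite{MT12}, who consider finitely many particles with a bilinear law and derive rate-independent plasticity in the limit. See \cite{PT00} for earlier work on bistable chains. The version \eqref{Model}+\eqref{Trilinear} is the one from \cite{HN23}, which is the closest work to this paper and, as far as we know, contains the only previous proof of the result. Bistable units under a global constraint also occur in electrochemistry, where they model hysteresis in batteries \cite{DGH11} and collective oscillations in arrays of electrodes \cite{SBK21}.

\subsection{Moving phase interfaces and their linearization}

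A \emph{traveling wave} with speed $\Omega\neq0$ is a solution of the form $x(t,p)=X(p-\Omega t)$ whose profile $X:\R\to\R$ is strictly increasing and crosses the spinodal region. Its \emph{interface} is the interval $(\Xi_-,\Xi_+)+\Omega t$, where $X(\Xi_\pm)=\pm\kappa$.

We adopt the notion of stability from \cite{HN23}, which is a spectral one. Linearizing \eqref{Model} for fixed $\ell$, passing to the comoving frame, and letting $P=p-\Omega t$ range over the real line, one arrives at
\begin{align}
\label{EP}
\tau\lambda\,Z=\tau\Omega\,Z'-Z+\kappa^{-1}\Psi Z-\kappa^{-1}\int_\R\Psi Z\dd P\,,
\end{align}
where $\Psi$ is the indicator function of $(\Xi_-,\Xi_+)$. A number $\lambda\in\Cset$ is an \emph{eigenvalue} if \eqref{EP} has a continuous, piecewise smooth solution $Z\neq0$ of at most linear growth. The wave is \emph{stable} if all eigenvalues have negative real part, and \emph{unstable} if some eigenvalue has positive real part.

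\subsection{Main result and its explanation}

\begin{result*}
Let $0<\kappa<1$, $\delta>0$, and $\Omega\neq0$ be given.
\begin{enumerate}
\item For every $\tau>0$, the system \eqref{Model}$+$\eqref{Trilinear} has a traveling wave with speed $\Omega$ for a suitable constraint $\ell$. This constraint is almost linear: while the interface lies in $[0,1]$, it differs from an affine function with slope $-(2+\delta)\,\Omega$ by at most $2\,(\Xi_+-\Xi_-)+2\,\tau|\Omega|$, which is $O(\tau\ln(1/\tau))$ as $\tau\to0$.
\item The wave is stable if $\delta\geq2$, and also if $\tau|\Omega|\geq8\kappa/(\pi\delta^2)$.
\item The wave is unstable if $\delta<2$ and $\tau|\Omega|<\eta_*$, where $\eta_*=\eta_*(\kappa,\delta)>0$ is given in \eqref{Threshold}.
\end{enumerate}
\end{result*}

The existence of the waves and their instability for $\delta<2$ and small $\tau$ are due to \cite{HN23}. The stable regime is supported there by numerical and asymptotic evidence, while the proof of the second assertion and the explicit bound $\eta_*$ seem to be new.

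The proof in \cite{HN23} consists of two separate matching computations. The first yields a transcendental equation for the interface width, and the second, after a discussion of degenerate cases, yields one for the eigenvalues. The number $2/\delta$ emerges when these are combined and $\tau$ is sent to zero.

We need neither computation, because the derivative of the profile and the eigenfunctions belong to one family of solutions to a linear ODE. Both the width condition and the non-local term in \eqref{EP} involve the integral of such a solution over the interface. Dividing one by the other, we find that $\nu=\tau\lambda$ satisfies
\begin{align*}
1+\nu=-\frac2\delta\,\av{e^{-\nu r}}\,,
\end{align*}
where $\langle\,\cdot\,\rangle$ is a probability average over $r\in[0,L]$ and $\tau L$ is the time that a particle spends in the spinodal region. This identity is exact for every $\tau$, and it is the characteristic equation of
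\begin{align*}
\tau\,\dot u(t)+u(t)=-\frac2\delta\,\av{u(t-\tau r)}\,.
\end{align*}
The constraint thus acts as a delayed negative feedback with gain $2/\delta$.

That such a feedback is harmless for gain at most one, but destabilizing for larger gain and a long, sharply defined delay, is classical. See \cite{Hay50} for a single delay and \cite{BBM01,CJ09} for distributed delays and the use of their moments. Differentiating the profile equation is likewise a standard device for traveling waves, and the scaled eigenvalue $\mu$ and the comparison equation $e^{-\mu}=-\delta/2$ used below come from \cite{HN23}. The only result we quote in proving the main result is Rouch\'e's theorem.

\medskip
In \S\ref{sect:ODE} we solve the linear ODE. We read off the waves in \S\ref{sect:TW} and their eigenvalues in \S\ref{sect:Spec}, and in \S\ref{sect:Stab} we determine the stability. The three parts of the main result are Theorem~\ref{Thm:TW}, Corollary~\ref{Cor:Stable}, and Corollary~\ref{Cor:Unstable}. The remarks recover further formulas from \cite{HN23} and are not used in the proofs.

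% ---------------------------------------------------------------------
\section{Traveling waves and their spectrum}
% ---------------------------------------------------------------------

The reflection $(x,p,\sigma,\ell)\mapsto(-x,1-p,-\sigma,-\ell)$ preserves \eqref{Model}, reverses the wave speed, and does not change the eigenvalues. We therefore assume $\Omega<0$ and write
\begin{align*}
\eta=\tau|\Omega|\,,\qquad s=\frac{P-\Xi_-}{\eta}\,,\qquad L=\frac{\Xi_+-\Xi_-}{\eta}\,,\qquad \nu=\tau\lambda\,.
\end{align*}
The interface is now $0<s<L$. We let $h(s)=-a$ on this interval and $h(s)=1$ elsewhere, so that $h$ represents $H''$ along the wave.

\subsection{Auxiliary equation in the comoving frame}
\label{sect:ODE}

For the moment $L>0$ is arbitrary. We set
\begin{align}
\label{DefM}
M(L)=L+\frac1\kappa\int_0^L(L-r)\,e^{ar}\dd r
\end{align}
and define a probability average for continuous functions of $r\in[0,L]$ by
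\begin{align}
\label{DefAv}
\av{f(r)}=\frac1{M(L)}\left(L\,f(0)+\frac1\kappa\int_0^L(L-r)\,e^{ar}f(r)\dd r\right).
\end{align}
Clearly, $M$ is an increasing bijection of $(0,\infty)$ with $\ln M(L)\sim aL$ as $L\to\infty$.

\begin{lemma}
\label{Lem:ODE}
For $\nu\in\Cset$, let $Y_\nu$ be the continuous solution to
\begin{align}
\label{ODE}
Y_\nu'+(\nu+h)\,Y_\nu=1+\nu\,,\qquad Y_\nu(0)=1\,.
\end{align}
Then $Y_\nu(s)=1$ for $s\leq0$ and
\begin{align}
\label{Key}
\int_0^LY_\nu\dd s=M(L)\,\av{e^{-\nu r}}\,.
\end{align}
Moreover, $Y_\nu$ is bounded if $\re\nu>-1$, and $Y_0\geq1$.
\end{lemma}

\begin{proof}
The function $w=Y_\nu-1$ satisfies $w(0)=0$ and $w'+(\nu+h)\,w=1-h$, where $1-h$ equals $1/\kappa$ on $(0,L)$ and vanishes elsewhere. Hence $w=0$ for $s\leq0$ and
\begin{align*}
w(s)=\frac1\kappa\int_0^se^{(a-\nu)r}\dd r\quad\text{for }0\leq s\leq L\,,\qquad\quad
w(s)=w(L)\,e^{-(1+\nu)(s-L)}\quad\text{for }s\geq L\,.
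\end{align*}
Fubini's theorem gives \eqref{Key}, and the other claims are evident.
\end{proof}

\subsection{Existence of traveling waves}
\label{sect:TW}

The wave is obtained by integrating $Y_0$.

\begin{theorem}
\label{Thm:TW}
Let $L>0$ be the unique solution to
\begin{align}
\label{Width}
\delta\,\eta\,M(L)=2\,\kappa\,,
\end{align}
let $\Xi_-\in\R$ be arbitrary, and put $\xi(t)=\Xi_-+\Omega t$ and $U(s)=-\kappa+\delta\eta\int_0^sY_0(r)\dd r$. Then
\begin{align*}
x(t,p)=U\Big(\frac{p-\xi(t)}{\eta}\Big)\,,\qquad
\sigma(t)=1-\kappa+\delta\eta-\delta\,\big(\xi(t)-\tfrac12\big)
\end{align*}
is a traveling wave with interface width $\eta L$, and its mean value $\ell$ satisfies
\begin{align}
\label{Constraint}
\Big|\,\ell(t)-\big(2-\kappa+\tfrac12\delta\big)+(2+\delta)\,\xi(t)\Big|\leq2\,\eta\,(L+1)
\qquad\text{whenever}\quad 0\leq\xi(t)\leq1\,.
\end{align}
For $\tau\to0$ we have $L\sim a^{-1}\ln(1/\tau)$.
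\end{theorem}

\begin{proof}
\step{Profile}
The differential equation in \eqref{Model} amounts to
\begin{align}
\label{Profile}
U'+H'(U)=1-\kappa+\delta\eta\,(1+s)\,.
\end{align}
By Lemma~\ref{Lem:ODE} and \eqref{Width}, $U$ is strictly increasing with $U(0)=-\kappa$ and $U(L)=\kappa$. For $s\notin\{0,L\}$ we thus have $H''(U)=h$, and the left hand side of \eqref{Profile} has derivative $\delta\eta\,(Y_0'+hY_0)=\delta\eta$. Since both sides are continuous and agree at $s=0$, they agree everywhere. The asymptotics of $L$ follow by taking logarithms in \eqref{Width}.

\step{Constraint}
Write $U(s)=-\kappa+\delta\eta s+R(s)$. By Lemma~\ref{Lem:ODE}, $R$ vanishes for $s\leq0$ and is nondecreasing, and \eqref{Profile} gives $R'=2-R$ for $s\geq L$. Therefore $0\leq R\leq2$ and $\int_0^\infty(2-R)\dd s\leq2L+2$. For $0\leq\xi\leq1$ we have
\begin{align*}
\ell=-\kappa+\delta\,\big(\tfrac12-\xi\big)+2\,(1-\xi)-\eta\int_0^{(1-\xi)/\eta}(2-R)\dd s\,,
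\end{align*}
and \eqref{Constraint} follows.
\end{proof}

\paragraph{Remark}
Explicitly, $U(s)$ equals
\begin{align*}
-\kappa+\delta\eta s\,,\qquad -\kappa+\delta\eta\,M(s)\,,\qquad
2-\kappa+\delta\eta s-\big(2(1-\kappa)+\delta\eta L\big)\,e^{L-s}
\end{align*}
for $s\leq0$, $0<s\leq L$, and $s\geq L$, respectively. Inserting $M(s)=s+(e^{as}-1-as)/(\kappa a^2)$ here and in \eqref{Width}, one obtains the profile and the width equation of \cite[Theorem~1]{HN23}. The waves are thus the same as in that paper.

\subsection{Characterization of the eigenvalues}
\label{sect:Spec}

With $Z(P)=Y(s)$, problem \eqref{EP} reads
\begin{align}
\label{EPs}
Y'+(\nu+h)\,Y=c\,,\qquad\quad c=-\frac\eta\kappa\int_0^LY\dd s\,.
\end{align}

\begin{theorem}
\label{Thm:Spec}
Suppose that $\nu=\tau\lambda$ satisfies $\re\nu>-1$. Then $\lambda$ is an eigenvalue for the wave from Theorem~\ref{Thm:TW} if and only if
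\begin{align}
\label{Char}
q\,(1+\nu)+\av{e^{-\nu r}}=0\,,\qquad\text{where}\quad q=\delta/2\,.
\end{align}
In this case the eigenspace is spanned by the bounded function $Y_\nu$.
\end{theorem}

\begin{proof}
If $Y$ is an eigenfunction, then $Y-c\,Y_\nu/(1+\nu)$ solves the homogeneous ODE and is a multiple of $e^{-(1+\nu)s}$ for $s\leq0$. The growth condition forces it to vanish there, and hence everywhere. So $Y$ is a multiple of $Y_\nu$. By \eqref{ODE} and \eqref{Key}, $Y_\nu$ solves \eqref{EPs} precisely when $1+\nu=-\kappa^{-1}\eta\,M(L)\,\langle e^{-\nu r}\rangle$, and \eqref{Width} says that $\kappa^{-1}\eta\,M(L)=1/q$.
\end{proof}

\paragraph{Remarks}
The half plane $\re\nu\leq-1$ has no bearing on stability, but it is easily included.
\begin{enumerate}
\item For $\re\nu=-1$, the solutions to the ODE in \eqref{EPs} with arbitrary $c$ form a two-dimensional space, and all of them grow at most linearly. The formula for $c$ is one linear condition, so every such $\nu$ yields an eigenvalue.
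\item For $\re\nu<-1$, the homogeneous solutions grow at $+\infty$ and decay at $-\infty$. The proof above then applies to the solution of the ODE in \eqref{ODE} that equals $1$ for $s\geq L$. On $[0,L]$ this solution is $1-\kappa^{-1}\int_0^{L-s}e^{(\nu-a)r}\dd r$.
\item With $b=\nu-a$, the eigenvalue condition in the half plane $\pm(\re\nu+1)>0$ is therefore
\begin{align*}
\kappa\,(1+\nu)+\eta L\pm\frac\eta\kappa\int_0^L(L-r)\,e^{\mp br}\dd r=0\,.
\end{align*}
It fails for $b=0$, where all terms are positive. For $b\neq0$, multiplication by $\kappa b^2/\eta$ turns it into $\pm(1-e^{\mp bL})=(1+\nu)\,\kappa b\,(\kappa b+\eta L)/\eta$. This recovers the description of the spectrum in \cite[Theorem~2]{HN23}.
\end{enumerate}

\subsection{Stability and instability of traveling waves}
\label{sect:Stab}

The stable regime does not depend on the shape of the weight in \eqref{DefAv}.

\begin{corollary}
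\label{Cor:Stable}
The wave is stable if $\delta\geq2$ or $\eta\geq8\kappa/(\pi\delta^2)$.
\end{corollary}

\begin{proof}
Suppose that \eqref{Char} has a root with $\re\nu\geq0$. Then $\nu\neq0$, and hence
\begin{align*}
q<q\,|1+\nu|=\big|\av{e^{-\nu r}}\big|\leq1\,.
\end{align*}
This is impossible for $\delta\geq2$. Under the second assumption we have $L\leq M(L)=2\kappa/(\delta\eta)\leq\pi q/2$, and $|\im\nu|\leq1/q$ gives $|\im\nu|\,r\leq\pi/2$ on $[0,L]$. The left hand side of \eqref{Char} then has positive real part, which is again a contradiction.
\end{proof}

For the unstable regime we use that the weight is concentrated near $r=L$.

\begin{corollary}
\label{Cor:Unstable}
Let $0<\delta<2$, so that $0<q<1$, and set
\begin{align}
\label{Threshold}
\mu_*=\ln(1/q)+\pi\iu\,,\qquad
L_*=\frac{2\,|\mu_*|\,(q+2/a)}{q\,(1-q)}\,,\qquad
\eta_*=\frac{2\,\kappa}{\delta\,M(L_*)}\,.
\end{align}
Then the wave is unstable whenever $\eta<\eta_*$.
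\end{corollary}

\begin{proof}
\step{Comparison with a single delay}
Integration by parts and $\kappa a<1$ yield
\begin{align*}
M(L)\,\av{L-r}=L^2+\frac1\kappa\int_0^L(L-r)^2e^{ar}\dd r
=L^2-\frac{L^2}{\kappa a}+\frac2a\,\big(M(L)-L\big)\leq\frac2a\,M(L)\,.
\end{align*}
Let $F(\mu)$ be the left hand side of \eqref{Char} at $\nu=\mu/L$, and let $G(\mu)=q+e^{-\mu}$. Both functions are entire. Since $|e^{-\nu r}-e^{-\nu L}|\leq|\nu|\,(L-r)$ holds for $\re\nu\geq0$ and $0\leq r\leq L$, we get
\begin{align}
\label{Compare}
|F(\mu)-G(\mu)|\leq\Big(q+\frac2a\Big)\,\frac{|\mu|}{L}\qquad\text{for}\quad\re\mu\geq0\,.
\end{align}

\step{Existence of a root}
Let $Q$ be the axis-parallel rectangle with opposite corners $0$ and $2\mu_*$. Its center $\mu_*$ is a zero of $G$. The number $e^{-\mu}$ has modulus $1$ on the left side of $Q$, has modulus $q^2$ on the right side, and is positive on the two horizontal sides. Hence $|G|\geq q\,(1-q)$ on $\partial Q$.

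By \eqref{Width}, the assumption $\eta<\eta_*$ means $L>L_*$. As $|\mu|\leq2|\mu_*|$ on $Q$, estimate \eqref{Compare} gives $|F-G|<|G|$ on $\partial Q$. Under this condition, Rouch\'e's theorem states that $F$ and $G$ have equally many zeros in the interior of $Q$. So $F$ has a zero $\mu$ with $\re\mu>0$, and $\lambda=\mu/(\tau L)$ is an eigenvalue by Theorem~\ref{Thm:Spec}.
\end{proof}

\paragraph{Remarks}
\begin{enumerate}
\item The two corollaries show that the waves are unstable for small $\tau$ if and only if $\delta<2$, and that in this case they are stable for large $\tau$. We have not optimized the bounds on $\eta$ and make no claim about the range between them.
\item Estimate \eqref{Compare} holds for all $\delta>0$ and $\mu\in\Cset$ if its right hand side is multiplied by $e^{|\mu|}$. Thus $F\to G$ locally uniformly as $\tau\to0$. Rouch\'e's theorem on small circles around the zeros of $G$ then provides, for each fixed $k\in\mathbb{Z}$, an eigenvalue
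\begin{align*}
\lambda_k=\frac{1-\kappa}{\kappa\,\tau\ln(1/\tau)}\,\Big(\ln(2/\delta)+(2k+1)\,\pi\iu+o(1)\Big)\,.
\end{align*}
These are the asymptotic eigenvalues that result from \cite[Lemma~3]{HN23}.
\end{enumerate}

\subsection*{List of symbols}

\begin{flushleft}
\small
\begin{tabular}{lll}
$x$, $\sigma$, $\ell$ & particle states, mean-field, constraint & Equation \eqref{Model}\\
$\tau$, $\delta$ & relaxation time, slope of the inhomogeneities & Equation \eqref{Model}\\
$\kappa$, $a$ & parameters of the trilinear law & Equation \eqref{Trilinear}\\[\smallskipamount]
$\Omega$, $\eta$ & wave speed and length scale $\tau|\Omega|$ & Theorem \ref{Thm:TW}\\
$U$, $L$ & profile and interface width in the scaled variable $s$ & Theorem \ref{Thm:TW}\\[\smallskipamount]
$Y_\nu$ & solution to the auxiliary equation & Lemma \ref{Lem:ODE}\\
$M$, $\langle\,\cdot\,\rangle$ & total weight of the delays and average over them & Equations \eqref{DefM} and \eqref{DefAv}\\
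$\nu$, $\mu$ & scaled eigenvalues $\tau\lambda$ and $L\tau\lambda$ & Equations \eqref{Char} and \eqref{Compare}\\
$q$ & reciprocal gain $\delta/2$ & Equation \eqref{Char}
\end{tabular}
\end{flushleft}

\end{document}
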